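\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\C}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}
\newcommand{\bil}[2]{\langle{#1},{#2}\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

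\begin{document}

\title{An algebraic description of all compactly supported tight wavelet frames}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every compactly supported tight wavelet frame of $L_2(\R^d)$, in any
dimension and for any expansive integer matrix $M$, arises from a compactly supported
refinable vector by the Oblique Extension Principle (OEP), with trigonometric
polynomial data. No regularity and no multiresolution structure are assumed. For a
frame with $N$ generators, the underlying multiresolution analysis has multiplicity at
most $N/(|\det M|-1)$. As a consequence, compactly supported tight wavelet frames with
$C^\infty$ generators do not exist, and smoothness is bounded linearly by the size of
the supports. We determine exactly which functions occur, up to a scalar, as generators
of compactly supported tight wavelet frames. Using hermitian sums of squares, we show
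that for $d\le2$ every such frame has compactly supported scaling functions, and we
give a counterexample in each dimension $d\ge3$.
\end{abstract}

\noindent{\bf Math. Sci. Classification 2020:} 42C40, 42C15, 14P99, 13C10.

\section{Introduction}

Two extension principles underlie the construction of compactly supported tight wavelet
frames. The unitary one (UEP) is due to Ron and Shen \cite{RS}. The oblique one (OEP)
was found independently by Chui, He and St\"ockler \cite{CHS} and by Daubechies, Han,
Ron and Shen \cite{DHRS}. Both start from a refinable function and replace the frame
identity by finitely many identities between trigonometric polynomials. Charina,
Putinar, Scheiderer and St\"ockler \cite{CPSS} showed that the UEP is equivalent to a
sums of squares problem, which is solvable for every sub-QMF mask in dimension two but
not in dimension three. This algebraic approach is continued in \cite{CPSS2,HLO}.

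These results, including the converse statements of the OEP in \cite{CHS,DHRS},
presuppose that the frame generators are built from a refinable function. The
definition of a tight wavelet frame mentions no such function. It is therefore a basic
question whether the algebraic theory describes all compactly supported tight wavelet
frames or only a special family. The answer decides whether the limitations of the
known constructions are intrinsic. For example, compactly supported refinable functions
with finite masks are never $C^\infty$, and Han and Shen \cite{HS} obtained compactly
supported $C^\infty$ tight frames by letting the generators change with the scale. To
our knowledge, it has not been decided whether this change is necessary.

For orthonormal bases, the question goes back to Lemari\'e-Rieusset \cite{L92,L94} and
Auscher \cite{Au}. They proved that sufficiently regular and localized orthonormal
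wavelets on the line come from a multiresolution analysis, and they studied the
multivariate case. The dimension of the space spanned by the coarse scales is there
the trace of an orthogonal projection. For a redundant frame, the corresponding
operator is only positive, and its finite trace does not by itself bound its rank. The
general descriptions of tight frames by Bownik and Rzeszotnik \cite{BR} and by Han
\cite{Han17} allow infinitely many refinable functions and measurable masks. Moreover,
there are rapidly decaying tight frame wavelets of class $C^r$ that do not come from a
classical multiresolution analysis \cite{BJMP}.

The aim of this paper is to show that, under compact support, the algebraic theory is
complete. The main result is Theorem \ref{th:main}: a finite family of compactly
supported functions generates a tight wavelet frame if and only if it is obtained from
a compactly supported refinable vector by the OEP with trigonometric polynomial
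matrices. In subsection \ref{subsec:negative} we prove that the negative dilates of
$N$ generators span a module of rank at most $N/(|\det M|-1)$ over the Laurent
polynomials. The argument is related to the consistency relation for multiplicity
functions \cite{BMM,BR}. That relation is empty when the multiplicity is infinite, so
we count only the eigenvalues above a positive threshold. In subsection
\ref{subsec:necessity} we pass from finite rank to polynomial identities. If $d\le2$ or
$N<2(|\det M|-1)$, the refinable vector in these identities can be taken of minimal
length and as smooth as the frame. In the remaining cases we use a longer vector, which
may be discontinuous.

Section \ref{sec:existence} contains three applications. In subsection
\ref{subsec:smooth} we bound the smoothness of the generators of an arbitrary compactly
supported tight wavelet frame, which excludes $C^\infty$. In subsection
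\ref{subsec:prescribed} we characterize the functions that can be generators. In
subsection \ref{subsec:scaling} we ask whether all negative scales of a frame can be
replaced by the translates of finitely many compactly supported functions. This is a
sums of squares problem. As for the UEP in \cite{CPSS}, the answer is positive for
$d\le2$ and negative for $d\ge3$.

\section{Background and Notation}

\subsection{Real algebraic geometry}

We mostly follow the notation of \cite{CPSS}. Let
$$
 A=\C[z_1^{\pm1},\dots,z_d^{\pm1}].
$$
Setting $z_j=e^{-i\omega_j}$, we view $a\in A$ as a function $a(\omega)$ on
$\T^d=\R^d/2\pi\Z^d$. Integrals over $\T^d$ refer to the Haar measure of mass one.
Pointwise complex conjugation defines an involution $*$ on $A$. For a matrix $R$ over
$A$, we denote by $R^*$ its conjugate transpose. A hermitian matrix $H$ over $A$ is a
\emph{sum of hermitian squares} (sos) if $H=R^*R$ for a rectangular matrix $R$ over $A$.
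We use two known results on such matrices.

\begin{Theorem}\label{th:sos}
Let $H$ be a hermitian matrix over $A$.
\begin{itemize}
\item[(a)] If $H$ is positive definite at every point of $\T^d$, then $H$ is sos.
\item[(b)] If $d\le2$ and $H$ is positive semi-definite on $\T^d$, then $H$ is sos.
\end{itemize}
\end{Theorem}

Part (a) is due to Dritschel \cite{Dr04}. For $d=1$, part (b) is the matrix
Fej\'er--Riesz theorem. For $d=2$ it is due to Scheiderer \cite{Sch} in the scalar
case, and for matrices we refer to \cite{Dr25} and \cite[Theorem 3.1]{DKMV}. Part (b)
is needed only for Theorem \ref{th:scaling2}.

The ring $A$ is noetherian and factorial, and has global dimension $d$. By a theorem of
Swan \cite{Swan}, finitely generated projective $A$-modules are free. The \emph{rank} of
an $A$-module is the supremum of the sizes of its $A$-linearly independent subsets.

Throughout, $M\in\Z^{d\times d}$ is expansive, that is, all its eigenvalues have modulus
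greater than one. We put $m=|\det M|$ and $B=M^T$, and we fix a set $\Delta$ of
representatives of $\Z^d/M\Z^d$. The group $G=2\pi B^{-1}\Z^d/2\pi\Z^d$ has order $m$.
For a function $a$ on $\T^d$ and $\sigma\in G$, we write $a^\sigma=a(\cdot+\sigma)$.

\subsection{Wavelet tight frames}

Let $T_\alpha f=f(\cdot-\alpha)$ and $Uf=m^{1/2}f(M\cdot)$, so that
$T_\alpha U=UT_{M\alpha}$. The Fourier transform is
$\wh f(\omega)=\int f(x)e^{-i\omega\cdot x}dx$. We denote by $\cC$ the space of
compactly supported functions in $L_2(\R^d)$. Finite families of functions are written
as column vectors.

\begin{Definition}
A vector $\Psi=(\psi_1,\dots,\psi_N)^T\in\cC^N$ generates a \emph{tight wavelet frame} if
$$
 \|f\|^2=\sum_{i=1}^N\sum_{j\in\Z}\sum_{\alpha\in\Z^d}
 |\bil f{U^jT_\alpha\psi_i}|^2\qquad\hbox{for all } f\in L_2(\R^d).
$$
\end{Definition}

By \cite{RS,Bo}, this holds if and only if, for almost all $\omega\in\R^d$,
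\begin{align}
 \sum_{i=1}^N\sum_{j\in\Z}|\wh\psi_i(B^j\omega)|^2&=1,\label{eq:calderon}\\
 \sum_{i=1}^N\sum_{j\ge0}\wh\psi_i(B^j\omega)\,
 \ol{\wh\psi_i(B^j(\omega+2\pi k))}&=0,\qquad k\in\Z^d\setminus B\Z^d.\label{eq:tk}
\end{align}
Since $\wh\psi_i$ is continuous, \eqref{eq:calderon} implies $\wh\psi_i(0)=0$.

The rule $z^\alpha f=T_\alpha f$ makes $\cC$ a torsion-free $A$-module. As in \cite{BDR},
we use the bracket product
$$
 [f,g](\omega)=\sum_{k\in\Z^d}\wh f(\omega+2\pi k)\,\ol{\wh g(\omega+2\pi k)}
 =\sum_{\alpha\in\Z^d}\bil f{T_\alpha g}\,z^\alpha .
$$
If $f\in\cC$ and $g\in L_2(\R^d)$, then $[f,g]\in L_2(\T^d)$. If $f,g\in\cC$, then
$[f,g]\in A$ and the two sums agree at every $\omega$. For vectors, $[\Phi,\Phi']$ is
the matrix $([\phi_i,\phi'_j])$. We call $\Phi\in\cC^s$ \emph{independent} if its
components are linearly independent over $A$. As $[f,f]=0$ only for $f=0$, this is
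equivalent to $\det[\Phi,\Phi]\ne0$ in $A$. In that case the $s$ sequences
$(\wh\phi_i(\omega+2\pi k))_k$ are linearly independent for almost all $\omega$.

The module generated by the components of $\Phi$ is denoted by $A\Phi$. A vector
$\Phi\in\cC^s$ is \emph{refinable} if
\begin{equation}\label{eq:P}
 \wh\Phi(B\omega)=P(\omega)\wh\Phi(\omega)\qquad\hbox{for some } P\in A^{s\times s}.
\end{equation}
Equivalently, $U^{-1}(A\Phi)\subseteq A\Phi$. Likewise, the components of $U^{-1}\Psi$
lie in $A\Phi$ if and only if
\begin{equation}\label{eq:Q}
 \wh\Psi(B\omega)=Q(\omega)\wh\Phi(\omega)\qquad\hbox{for some } Q\in A^{N\times s}.
\end{equation}

For $\Phi\in\cC^s$ and a hermitian matrix $S\in A^{s\times s}$, let $K_{\Phi,S}$ be the
bounded self-adjoint operator on $L_2(\R^d)$ defined by
$$
 \bil{K_{\Phi,S}f}f=\int_{\T^d}[\Phi,f]^*\,S\,[\Phi,f].
$$
For $f\in\cC$ we have $K_{\Phi,S}f=[f,\Phi]\,S\,\Phi$. We abbreviate $K_\Phi=K_{\Phi,I}$.
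Then $K_{\Phi,R^*R}=K_{R\Phi}$ and
$\bil{K_\Phi f}f=\sum_{i,\alpha}|\bil f{T_\alpha\phi_i}|^2$. Hence $\Psi$ generates a
tight wavelet frame if and only if
\begin{equation}\label{eq:tight}
 \sum_{j\in\Z}U^jK_\Psi U^{-j}=I .
\end{equation}
The following limits are standard.

\begin{Lemma}\label{lem:limits}
In the weak operator topology, $U^jK_{\Phi,S}U^{-j}$ tends to $0$ as $j\to-\infty$, and
to $\bigl(\wh\Phi(0)^*S(0)\wh\Phi(0)\bigr)I$ as $j\to+\infty$.
\end{Lemma}

\begin{proof}
The operators are uniformly bounded, so it suffices to consider their quadratic forms on
dense subspaces. Let $K=K_{\Phi,S}$. For $f\in\cC$, the Cauchy--Schwarz inequality gives
$$
 |\bil{KU^nf}{U^nf}|\le C\|f\|^2\int_{M^{-n}\supp f}\sum_\alpha|T_\alpha\Phi|^2
 \longrightarrow0,\qquad n\to\infty .
$$
If $\wh f$ has compact support and $j$ is large, then the Fourier transform of $U^{-j}f$
is supported in $(-\pi,\pi)^d$. Therefore
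$$
 \bil{KU^{-j}f}{U^{-j}f}=(2\pi)^{-d}\int_{\R^d}|\wh f(\xi)|^2\,
 (\wh\Phi^*S\wh\Phi)(B^{-j}\xi)\,d\xi ,
$$
and the second claim follows by dominated convergence.
\end{proof}

\section{Equivalent formulations of the tight frame property}\label{sec:main}

We first recall the OEP for refinable vectors, see \cite{CHS,DHRS,HanBook}, in the
operator form that we need. Then we prove that it produces every compactly supported
tight wavelet frame.

\subsection{The Oblique Extension Principle}

Let $\Phi$ and $\Psi$ satisfy \eqref{eq:P} and \eqref{eq:Q}, and let $S\in A^{s\times s}$
be hermitian. The OEP consists of the identities
\begin{equation}\label{eq:OEP}
 \delta_{\sigma,\tau}S^\sigma-P^{\sigma*}S(B\cdot)P^\tau=Q^{\sigma*}Q^\tau,
 \qquad\sigma,\tau\in G,
\end{equation}
together with the normalization
\begin{equation}\label{eq:norm}
 \wh\Phi(0)^*S(0)\wh\Phi(0)=1 .
\end{equation}
The UEP is the case $S=I$.

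\begin{Lemma}\label{lem:OEP}
The identities \eqref{eq:OEP} imply
\begin{equation}\label{eq:twoscale}
 UK_{\Phi,S}U^{-1}-K_{\Phi,S}=K_\Psi .
\end{equation}
If $\Phi$ is independent, then \eqref{eq:twoscale} implies \eqref{eq:OEP}.
\end{Lemma}

\begin{proof}
For $f\in L_2(\R^d)$, put $g=m^{-1/2}U^{-1}f$ and $c=[\Phi,g]$. Since $\wh g=\wh f(B\cdot)$,
splitting the bracket product into cosets of $B\Z^d$ gives
$$
 [\Phi,f](B\cdot)=\sum_{\sigma\in G}P^\sigma c^\sigma,\qquad
 [\Psi,f](B\cdot)=\sum_{\sigma\in G}Q^\sigma c^\sigma .
$$
Moreover, $\bil{UK_{\Phi,S}U^{-1}f}f=m\int c^*Sc=\int\sum_\sigma c^{\sigma*}S^\sigma c^\sigma$.
Let $E_{\sigma,\tau}$ be the difference of the two sides of \eqref{eq:OEP}. The map
$\omega\mapsto B\omega$ preserves the measure on $\T^d$, so \eqref{eq:twoscale} is
equivalent to
$$
 \int_{\T^d}\sum_{\sigma,\tau}c^{\sigma*}E_{\sigma,\tau}c^\tau=0\qquad\hbox{for all } f.
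$$
This proves the first claim. Taking $\wh g=b^*\wh\Phi$ with $b$ bounded and periodic, we
obtain $c=[\Phi,\Phi]b$. Suppose that $[\Phi,\Phi]$ is invertible at all points of
$\omega_0+G$. Then $c$ can be chosen to equal arbitrary constant vectors on small balls
around these points, and to vanish elsewhere. Shrinking the balls shows that the
hermitian block matrix $(E_{\sigma,\tau}(\omega_0))$ is zero. If $\Phi$ is independent,
such points $\omega_0$ are dense.
\end{proof}

Conjugating \eqref{eq:twoscale} by $U^j$, summing over $j$ and using Lemma
\ref{lem:limits}, we obtain the known sufficiency of the OEP.

\begin{Theorem}\label{th:OEP}
(OEP) If \eqref{eq:P}, \eqref{eq:Q}, \eqref{eq:OEP} and \eqref{eq:norm} hold, then
$\Psi$ generates a tight wavelet frame, and $\sum_{j<0}U^jK_\Psi U^{-j}=K_{\Phi,S}$.
\end{Theorem}

\subsection{The module of negative dilates}\label{subsec:negative}

For $\Psi\in\cC^N$, let $\cN(\Psi)$ be the $A$-submodule of $\cC$ generated by the
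infinitely many functions
$$
 U^{-j}\psi_i,\qquad j\ge1,\quad 1\le i\le N .
$$
It is invariant under $U^{-1}$. Our results depend on the following bound.

\begin{Theorem}\label{th:rank}
If $\Psi\in\cC^N$ generates a tight wavelet frame, then the rank $r$ of $\cN(\Psi)$
satisfies
$$
 1\le r\le\frac N{m-1}.
$$
\end{Theorem}

\begin{proof}
Clearly $\cN(\Psi)\ne0$. For $j\ge0$, consider the vectors
$$
 v_{i,j}(\omega)=\bigl(\wh\psi_i(B^j(\omega+2\pi k))\bigr)_{k\in\Z^d}\in\ell_2(\Z^d).
$$
They satisfy $\int_{\T^d}\|v_{i,j}\|^2=m^{-j}\|\psi_i\|^2$. Define positive operators on
$\ell_2(\Z^d)$ by
$$
 X(\omega)=\sum_{i=1}^N\sum_{j\ge1}v_{i,j}(\omega)v_{i,j}(\omega)^*,\qquad
 Y(\omega)=\sum_{i=1}^Nv_{i,0}(\omega)v_{i,0}(\omega)^* .
$$
The operator $Y(\omega)$ has rank at most $N$. The function $\tr X$ is integrable over
$\T^d$, so $X(\omega)$ is of trace class for almost all $\omega$. Translating $\omega$
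by an element of $2\pi\Z^d$ replaces $X(\omega)$ by a unitarily equivalent operator.

The $(k,l)$ entry of $(X+Y)(B\omega)$ is
$$
 \sum_{i=1}^N\sum_{j\ge0}\wh\psi_i\bigl(B^j(B\omega+2\pi k)\bigr)\,
 \ol{\wh\psi_i\bigl(B^j(B\omega+2\pi l)\bigr)} .
$$
By \eqref{eq:tk}, it vanishes unless $k\equiv l$ modulo $B\Z^d$. If $k=\gamma+Bk'$,
$l=\gamma+Bl'$ and $\sigma=2\pi B^{-1}\gamma$, it equals the $(k',l')$ entry of
$X(\omega+\sigma)$. Thus, for almost all $\omega$, there is a unitary equivalence
\begin{equation}\label{eq:blocks}
 X(B\omega)+Y(B\omega)\ \cong\ \bigoplus_{\sigma\in G}X(\omega+\sigma).
\end{equation}

For $\lambda>0$, let $n_\lambda(\omega)$ be the number of eigenvalues of $X(\omega)$ that
exceed $\lambda$, counted with multiplicity. This is a measurable function on $\T^d$,
and it is integrable because $n_\lambda\le\lambda^{-1}\tr X$. By the min-max principle,
adding an operator of rank at most $N$ increases the number of eigenvalues above
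$\lambda$ by at most $N$. So \eqref{eq:blocks} yields
$$
 \sum_{\sigma\in G}n_\lambda(\omega+\sigma)\le n_\lambda(B\omega)+N .
$$
Integration gives $m\int n_\lambda\le\int n_\lambda+N$. As the integral is finite, it is
at most $N/(m-1)$, whatever the value of $\lambda$. Letting $\lambda$ decrease to $0$, we
get by monotone convergence
\begin{equation}\label{eq:intrank}
 \int_{\T^d}{\rm rank}\,X(\omega)\le\frac N{m-1}.
\end{equation}

The rank of $X(\omega)$ is the dimension of the span of the vectors $v_{i,j}(\omega)$,
$j\ge1$. This span contains $(\wh g(\omega+2\pi k))_k$ for every $g\in\cN(\Psi)$. If
$g_1,\dots,g_n\in\cN(\Psi)$ are independent over $A$, it follows that
${\rm rank}\,X\ge n$ almost everywhere. Now \eqref{eq:intrank} proves the claim.
\end{proof}

We next collect the properties of modules of finite rank. Let $\Omega=[0,1)^d$.

\begin{Lemma}\label{lem:module}
Let $\cN\subseteq\cC$ be a submodule of finite rank $r\ge1$, and let
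$$
 \cV=\{f\in\cC\ :\ af\in\cN\hbox{ for some } a\in A\setminus\{0\}\}.
$$
\begin{itemize}
\item[(a)] The module $\cV$ is finitely generated. If $g_1,\dots,g_r\in\cV$ are
independent, then the space $E=\{f|_\Omega:f\in\cV\}$ is spanned by the finitely many
nonzero functions $(T_\alpha g_i)|_\Omega$.
\item[(b)] Every $f\in\cC$ in the $L_2$-closure of $\cN$ belongs to $\cV$.
\item[(c)] If $r=1$ or $d\le2$, then $\cV$ is free.
\item[(d)] If $\cN$ is contained in $C^k(\R^d)$, or in a Sobolev space $H^k(\R^d)$, then
so is $\cV$.
\item[(e)] If $\cN$ is invariant under $U^{-1}$, then so is $\cV$.
\end{itemize}
\end{Lemma}

\begin{proof}
(a) Cutting functions along the integer grid identifies $\cC$ with
$L_2(\Omega)\otimes_\C A$. Let $E_0$ be the span of the functions
$(T_\alpha g_i)|_\Omega$, and put $\cF=E_0\otimes A$. This is a free module of finite
rank that contains all $g_i$, and $\cC/\cF\cong E_0^\perp\otimes A$ is torsion-free.
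Every $f\in\cV$ has a nonzero multiple in $\sum Ag_i$, and hence lies in $\cF$. Thus
$E=E_0$, and $\cV$ is finitely generated since $A$ is noetherian.

(b) Choose independent $g_1,\dots,g_r\in\cN$, and let $D=\det([g_i,g_j])\ne0$. By
Cramer's rule, there are $a_i\in A$ such that $h=Df-\sum a_ig_i$ satisfies $[h,g_j]=0$
for all $j$. Then $[h,g]=0$ for all $g\in\cN$, so $h$ is orthogonal to $\cN$. As $h$
also lies in the closure of $\cN$, we get $h=0$ and $Df\in\cN$.

(c) If $r=1$, write $g_1$ in a basis of $\cF$ and divide by the greatest common divisor
of its coordinates. The result generates $\cV$. In general, $\cF/\cV$ is torsion-free and
embeds in a free module, so $\cV$ is the kernel of a map between free modules. For
$d\le2$ it is therefore projective, and free by Swan's theorem.

(d) Let $af=g\in\cN$ with $a\ne0$. Choose a linear functional on $\R^d$ that attains its
minimum over the exponents of $a$ at a single point. After multiplication by a unit of
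$A$, we may assume $a=1-b$, where the functional is positive on all exponents of $b$.
Then $f=\sum_{l<n}b^lg+b^nf$, and the support of $b^nf$ avoids any given bounded set
when $n$ is large. So $f$ coincides locally with an element of $\cN$.

(e) This follows from $U^{-1}(af)=a(B\cdot)\,U^{-1}f$.
\end{proof}

For the rest of this section, $\cV(\Psi)$ and $E(\Psi)$ denote the spaces attached to
$\cN(\Psi)$ by Lemma \ref{lem:module}. A finite generating set of $\cV(\Psi)$ gives the
multiresolution structure of the frame.

\begin{Corollary}\label{cor:MRA}
Let $\Psi\in\cC^N$ generate a tight wavelet frame. Then $N\ge m-1$, and there is a
compactly supported refinable vector $\Phi$ that satisfies \eqref{eq:Q} and generates a
module of rank at most $N/(m-1)$. If the components of $\Psi$ belong to $C^k$ or to
$H^k$, then so do those of $\Phi$.
\end{Corollary}

\subsection{Necessity of the OEP}\label{subsec:necessity}

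Let $\Psi$ generate a tight wavelet frame. By \eqref{eq:tight}, the operator
\begin{equation}\label{eq:K}
 K=\sum_{j<0}U^jK_\Psi U^{-j}=I-\sum_{j\ge0}U^jK_\Psi U^{-j}
\end{equation}
is positive and satisfies $UKU^{-1}-K=K_\Psi$. We fix $L\in\N$ such that
\begin{equation}\label{eq:L}
 M^{-j}(x-y)\in[-L,L]^d\qquad\hbox{for } x,y\in\supp\psi_i,\quad 1\le i\le N,\quad j\ge0 .
\end{equation}
For $M=2I$, this says that each generator is supported in a cube of side $L$.

\begin{Lemma}\label{lem:K}
The operator $K$ restricts to an $A$-linear map $\cC\to\cV(\Psi)$, and
$\supp Kf\subseteq\supp f+[-L,L]^d$. Moreover,
\begin{equation}\label{eq:dimE}
 \dim E(\Psi)\le\frac N{m-1}\,(2L+1)^d .
\end{equation}
\end{Lemma}

\begin{proof}
The second expression in \eqref{eq:K} shows that $K$ commutes with integer translations
and gives the inclusion of supports. The first one shows that the range of $K$ lies in
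the closure of $\cN(\Psi)$. Hence $K\cC\subseteq\cV(\Psi)$ by Lemma \ref{lem:module}(b).

If $Kg=0$, then $KT_\alpha g=0$ for all $\alpha$, and the first expression in
\eqref{eq:K} shows that $g$ is orthogonal to $\cN(\Psi)$. So $K$ is injective on
$\cN(\Psi)$, and $K\cC$ has the same rank $r$ as $\cN(\Psi)$. The module $K\cC$ is
generated by the functions $Kf$, $f\in L_2(\Omega)$. We can therefore find $r$
independent elements of $\cV(\Psi)$ supported in $[-L,L+1]^d$. Now \eqref{eq:dimE}
follows from Lemma \ref{lem:module}(a) and Theorem \ref{th:rank}.
\end{proof}

For $d\ge3$, Lemma \ref{lem:module} does not provide a basis of $\cV(\Psi)$. We then
embed this module in a free one by cutting its elements along self-affine sets of the
kind used in \cite{GM}.

\begin{Lemma}\label{lem:cells}
Let $\cV\subseteq\cC$ be a submodule of finite rank that is invariant under $U^{-1}$.
There is a refinable vector $\Phi$ with $[\Phi,\Phi]=I$, $\cV\subseteq A\Phi$ and
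$|\wh\Phi(0)|=1$. The orthogonal projection $K_\Phi$ preserves the integral of every
$f\in\cC$.
\end{Lemma}

\begin{proof}
The compact set $\Omega_M=\{\sum_{j\ge1}M^{-j}\delta_j:\delta_j\in\Delta\}$ satisfies
$M\Omega_M=\Omega_M+\Delta$. The closed set $\Omega_M+\Z^d$ is thus invariant under
$M^{-1}$. It contains a translate of $M^{-n}\Z^d$ for every $n$, so it equals $\R^d$.
For $x\in\R^d$, the set
$$
 \nu(x)=\{k\in\Z^d\ :\ x\in\Omega_M+k\}
$$
is finite and nonempty, and $\nu(x+\alpha)=\nu(x)+\alpha$. We call the level sets of
$\nu$ \emph{cells}. They are bounded Borel sets, and a bounded set meets only finitely
many of them. The group $\Z^d$ permutes the cells freely, with finitely many orbits.
Since $k\in\nu(x)$ if and only if $\nu(Mx)$ meets $\Delta+Mk$, the set $\nu(Mx)$
determines $\nu(x)$. Hence the image of a cell under $M$ is a finite union of cells.

For a cell $C$, let $\cU_C$ be the span of its indicator function $1_C$ and of the
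functions $1_Cf$, $f\in\cV$. By Lemma \ref{lem:module}(a), $\cU_C$ has finite dimension.
The orthogonal sum $\cU=\bigoplus_C\cU_C$ is an $A$-module that contains $\cV$. It is
invariant under $U^{-1}$, because $U^{-1}(1_Cf)=1_{MC}U^{-1}f$. Choose one cell in each
orbit, and let $\Phi$ consist of orthonormal bases of the corresponding spaces $\cU_C$.
Then $[\Phi,\Phi]=I$ and $A\Phi=\cU$, so $\Phi$ is refinable. The last two claims hold
because $1_C\in\cU_C$ and the chosen cells have total measure one.
\end{proof}

We can now state and prove the main result.

\begin{Theorem}\label{th:main}
Let $M\in\Z^{d\times d}$ be expansive. For any $\Psi\in\cC^N$, the following conditions
are equivalent.
\begin{itemize}
\item[(i)] $\Psi$ generates a tight wavelet frame of $L_2(\R^d)$.
\item[(ii)] There exist a compactly supported refinable vector $\Phi$ and trigonometric
polynomial matrices $P$, $Q$, $S$, with $S$ positive semi-definite on $\T^d$, that
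satisfy \eqref{eq:P}, \eqref{eq:Q}, \eqref{eq:OEP} and \eqref{eq:norm}.
\end{itemize}
In (ii), one can always choose $\Phi$ with orthonormal translates. If $d\le2$, or if
$N<2(m-1)$, one can instead choose $\Phi$ to be a basis of $\cV(\Psi)$. It then has at
most $N/(m-1)$ components and belongs to $C^k$ or $H^k$ whenever $\Psi$ does.
\end{Theorem}

\begin{proof}
By Theorem \ref{th:OEP}, (ii) implies (i). Assume (i), write $\cV=\cV(\Psi)$, and let
$K$ be as in \eqref{eq:K}. It suffices to find an independent refinable vector $\Phi$
and a hermitian matrix $S$ over $A$ such that
\begin{equation}\label{eq:goal}
 \cV\subseteq A\Phi\qquad\hbox{and}\qquad K=K_{\Phi,S}.
\end{equation}
Indeed, the inclusion gives \eqref{eq:Q}, and Lemma \ref{lem:OEP} then gives
\eqref{eq:OEP}. Since $U^jKU^{-j}\to I$ as $j\to\infty$, Lemma \ref{lem:limits} gives
\eqref{eq:norm}. Finally, $S$ is positive semi-definite because $K\ge0$ and $[\Phi,f]$
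can be prescribed locally wherever $[\Phi,\Phi]$ is invertible.

First let $\Phi$ be obtained from $\cV$ by Lemma \ref{lem:cells}, and put
$S=[K\Phi,\Phi]$. By Lemma \ref{lem:K}, this is a hermitian matrix over $A$, and
$K\Phi=S\Phi$. The same lemma gives $K=K_\Phi K$, and by taking adjoints $K=KK_\Phi$.
For $f\in\cC$ we obtain
$$
 Kf=K\bigl([f,\Phi]\Phi\bigr)=[f,\Phi]\,S\,\Phi .
$$
This proves \eqref{eq:goal}.

Now let $d\le2$ or $N<2(m-1)$. In the latter case $r=1$ by Theorem \ref{th:rank}. By
Lemma \ref{lem:module}, $\cV$ has a basis $\Phi$, which is refinable and has the stated
length and smoothness. Put $\Gamma=[\Phi,\Phi]$, and write $K\Phi=Y\Phi$ with $Y$ over
$A$. The matrix $[K\Phi,\Phi]=Y\Gamma$ is hermitian, so
$$
 S:=\Gamma^{-1}Y=Y^*\Gamma^{-1}
$$
is a hermitian matrix over the field of fractions of $A$. For $f\in\cC$, write
$Kf=y\Phi$ with a row $y$ over $A$. Then
$y\Gamma=[Kf,\Phi]=[f,K\Phi]=[f,\Phi]Y^*$, that is, $y=[f,\Phi]S$.

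It remains to show that $S$ has entries in $A$. Let $e$ be an orthonormal basis of
$E(\Psi)$, extended by zero outside $\Omega$, and write $\Phi=Xe$ with $X$ over $A$.
Then $[e,\Phi]=X^*$. Taking for $f$ the components of $e$, we see that $X^*S$ has
entries in $A$, and hence so has $SX$. The components of $(SX)e$ thus belong to $\cC$,
and they have nonzero multiples in $\cV$. By the definition of $\cV$, they lie in
$\cV=A\Phi$. Since $\Phi$ is independent, $S$ is a matrix over $A$.
\end{proof}

\begin{Remark}
The bound on the number of components is attained by orthonormal multiwavelet bases, for
which $N=r(m-1)$. If $N<2(m-1)$, Theorem \ref{th:main} produces a single refinable
function, and \eqref{eq:OEP} is the scalar OEP of \cite{CHS,DHRS}. For $M=2I$, this
covers all compactly supported tight wavelet frames with at most $2^{d+1}-3$ generators.
\end{Remark}

The proof also shows that frames of bounded size depend on finitely many parameters.

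\begin{Corollary}\label{cor:finite}
Fix $M$, $N$ and a bounded set that contains the supports of the generators. In Theorem
\ref{th:main}, the length of the orthonormal vector $\Phi$ and the degrees of $P$, $Q$,
$S$ can be bounded in terms of these data alone. The generators $\Psi$ are determined by
$P$, $Q$ and $\wh\Phi(0)$.
\end{Corollary}

\begin{proof}
The cells depend only on $M$ and $\Delta$, so \eqref{eq:dimE} bounds the length of $\Phi$.
The matrices $P$, $Q$, $S$ consist of the coefficients of $U^{-1}\Phi$, $U^{-1}\Psi$,
$K\Phi$ in the orthonormal system $\{T_\alpha\phi_i\}$, up to constant factors. The
supports of these functions are bounded in terms of the data. Finally, $[\Phi,\Phi]=I$
implies $\sum_\sigma P^\sigma P^{\sigma*}=I$. Hence $\|P(\omega)\|\le1$, and
$\wh\Phi(\omega)=\lim_nP(B^{-1}\omega)\cdots P(B^{-n}\omega)\wh\Phi(0)$.
\end{proof}

\section{Existence and non-existence results}\label{sec:existence}

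The results of section \ref{sec:main} allow us to decide existence questions in the class
of all compactly supported tight wavelet frames. We treat in turn the smoothness of the
generators, the choice of one generator, and the existence of scaling functions.

\subsection{Smoothness of tight wavelet frames}\label{subsec:smooth}

Let $\lambda_-$ and $\lambda_+$ be the smallest and the largest modulus of an eigenvalue
of $M$, and put $\kappa=\log\lambda_-/\log\lambda_+\in(0,1]$.

\begin{Theorem}\label{th:smooth}
Let $\Psi\in\cC^N$ generate a tight wavelet frame, and let $L$ satisfy \eqref{eq:L}. If
some nonzero generator $\psi$ belongs to $H^k(\R^d)$, $k\in\N$, then
$$
 \kappa\,k\le\Bigl(\frac{d!\,N}{m-1}\Bigr)^{1/d}(2L+1).
$$
In particular, no nonzero generator of a compactly supported tight wavelet frame is of
class $C^\infty$.
\end{Theorem}

For orthonormal wavelets, non-smoothness follows from Battle's vanishing moment argument
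\cite{Bat}, see \cite[Section 5.5]{Daub}. That argument does not apply to the generators
of a tight frame, which can have any finite smoothness and only one vanishing moment
\cite{RS}. We apply it instead to the orthogonal complement of $E(\Psi)$.

\begin{proof}
We show that $E(\Psi)$ contains all polynomials of degree less than $\kappa k$. These
form a space of dimension at least $(\kappa k)^d/d!$, so the theorem then follows from
\eqref{eq:dimE}.

Let $g\in L_2(\Omega)$ be orthogonal to $E(\Psi)$. Then $[U^{-n}\psi,g]=0$ for all
$n\ge1$. Evaluation at $B^{-n}\eta$ gives
$$
 \wh\psi(\eta)\,\ol{\wh g(B^{-n}\eta)}
 =-\sum_{l\ne0}\wh\psi(\eta+2\pi B^nl)\,\ol{\wh g(B^{-n}\eta+2\pi l)} .
$$
Fix a closed ball $D$ on which $\wh\psi$ has no zero, and numbers $1<\rho<\lambda_-$ and
$\rho'>\lambda_+$. For large $n$ we have $|\eta+2\pi B^nl|\ge\rho^n$ for all $\eta\in D$
and $l\ne0$. The sum $\sum_l|\eta+2\pi l|^{2k}|\wh\psi(\eta+2\pi l)|^2$ is bounded, as it
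is dominated by a multiple of
$\sum_{|\beta|=k}[\partial^\beta\psi,\partial^\beta\psi]\in A$. The Cauchy--Schwarz
inequality now yields
$$
 \wh g(B^{-n}\eta)=O(\rho^{-nk})\qquad\hbox{uniformly for }\eta\in D .
$$

Let $g_j$ be the homogeneous part of degree $j$ of the Taylor series of $\wh g$ at $0$.
Since $\|B^{-n}\|=O(\rho^{-n})$, the polynomial $\sum_{j<k}g_j(B^{-n}\eta)$ is also
$O(\rho^{-nk})$ on $D$. All norms on the polynomials of degree less than $k$ are
equivalent, so each $g_j(B^{-n}\cdot)$, $j<k$, is $O(\rho^{-nk})$ on the unit ball. By
homogeneity, $g_j=O(\rho'^{\,nj}\rho^{-nk})$ on the unit ball. If $j<\kappa k$, we can
choose $\rho,\rho'$ with $\rho'^{\,j}<\rho^k$, and we conclude that $g_j=0$. Thus $g$ is
orthogonal to all polynomials of degree less than $\kappa k$.
\end{proof}

\begin{Remark}
The linear dependence on $L$ cannot be improved. For $M=2I$, the tensor product
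Daubechies wavelets \cite{Daub} have $N=m-1$ and belong to $H^k$ with $L=O(k)$.
\end{Remark}

\subsection{Existence of frames with a prescribed generator}\label{subsec:prescribed}

By Corollary \ref{cor:MRA}, every generator of a compactly supported tight wavelet frame
is built from a refinable vector. Apart from one vanishing moment and a scalar factor,
this is the only restriction.

\begin{Theorem}\label{th:prescribed}
For $\psi\in\cC\setminus\{0\}$, the following conditions are equivalent.
\begin{itemize}
\item[(i)] Some nonzero multiple of $\psi$ is one of the generators of a compactly
supported tight wavelet frame.
\item[(ii)] $\wh\psi(0)=0$, and $\wh\psi(B\cdot)=q\,\wh\Phi$ for a compactly supported
refinable vector $\Phi$ and a row $q$ of trigonometric polynomials.
\end{itemize}
\end{Theorem}

\begin{proof}
By \eqref{eq:calderon} and Corollary \ref{cor:MRA}, (i) implies (ii). Assume (ii). The
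module $A\psi+A\Phi$ has finite rank and is invariant under $U^{-1}$. We replace $\Phi$
by the vector that Lemma \ref{lem:cells} attaches to this module, so that
$\psi\in A\Phi$.

For a vector $g$ over $\cC$, write $g'=(UT_\delta g)_{\delta\in\Delta}$. Then
$UK_gU^{-1}=K_{g'}$. The operators $\Pi=K_\Phi$ and $\Pi'=K_{\Phi'}=U\Pi U^{-1}$ are
orthogonal projections, and refinability gives $\Pi\Pi'=\Pi$, that is,
$\Pi U=\Pi U\Pi$.

Choose a norm on $\R^d$ in which $M^{-1}$ is a strict contraction. Let $F$ be the
finite-dimensional space of functions in $A\Phi$ that have integral zero and are
supported in the ball of radius $R$. The projection $\Pi$ preserves integrals and
enlarges supports by a bounded amount. So, for large $R$, the space $F$ contains $\psi$
and is invariant under the operators $\Lambda_\delta=\Pi UT_\delta$, $\delta\in\Delta$.
We have
$$
 \Lambda_{\delta_n}\cdots\Lambda_{\delta_1}
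 =\Pi U^nT_{\delta_1+M\delta_2+\dots+M^{n-1}\delta_n},
$$
and the translations on the right run through representatives of $\Z^d/M^n\Z^d$. For
$f\in F$, Lemma \ref{lem:limits} and $\wh f(0)=0$ therefore give
$$
 \sum_{\delta_1,\dots,\delta_n}\|\Lambda_{\delta_n}\cdots\Lambda_{\delta_1}f\|^2
 =\sum_i\bil{U^nK_fU^{-n}\phi_i}{\phi_i}\longrightarrow0 .
$$
Consider the positive map $\cT(Y)=\sum_\delta\Lambda_\delta Y\Lambda_\delta^*$ on the
operators on $F$. We have just shown that $\tr\cT^n(I)\to0$, so $\cT$ has spectral radius
less than one. For $t>0$ small, the operator $Y=\sum_{n\ge0}(1+t)^n\cT^n(I)$ is positive
and satisfies $Y=I+(1+t)\cT(Y)$.

Write $Y=\sum_i\bil\cdot{g_i}g_i$ with $g_i\in F$, and let $g=(g_i)$. Let $e$ be an
orthonormal basis of $F$ with first element $\psi/\|\psi\|$. Put
$$
 a=\Pi g',\qquad b=(I-\Pi)g',\qquad c=t^{1/2}a-t^{-1/2}b .
$$
Conjugating the equation for $Y$ by $T_\alpha$ and summing over $\alpha$ gives the first
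of the identities
$$
 K_g=K_e+(1+t)K_a,\qquad K_{g'}+K_c=(1+t)K_a+(1+t^{-1})K_b .
$$
The second follows by expanding, since $g'=a+b$. For $\varepsilon>0$, the operator
$K=\Pi-\varepsilon K_g$ thus satisfies
\begin{equation}\label{eq:prescribed}
 UKU^{-1}-K=\bigl(\Pi'-\Pi-\varepsilon(1+t^{-1})K_b\bigr)+\varepsilon K_c+\varepsilon K_e .
\end{equation}

We have $b=X\Phi'$ for a matrix $X$ over $A$. If $\varepsilon$ is small, then
$I-\varepsilon(1+t^{-1})X^*X$ is positive definite on $\T^d$. By Theorem
\ref{th:sos}(a), there is a finite vector $h$ over $\cC$ with
$\Pi'-\varepsilon(1+t^{-1})K_b=K_h$. Multiplying on both sides by $I-\Pi$, we see that
the bracket in \eqref{eq:prescribed} equals $K_{(I-\Pi)h}$. Hence
$UKU^{-1}-K=K_\Psi$, where $\Psi$ consists of the components of $(I-\Pi)h$,
$\varepsilon^{1/2}c$ and $\varepsilon^{1/2}e$.

Finally, $|\wh\Phi(0)|=1$ and $\wh g(0)=0$. By Lemma \ref{lem:limits}, $U^jKU^{-j}$ tends
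to $I$ as $j\to\infty$ and to $0$ as $j\to-\infty$. Telescoping gives \eqref{eq:tight}.
\end{proof}

\subsection{Scaling functions and sums of squares}\label{subsec:scaling}

In applications, the negative scales of a frame are replaced by a single coarse level.

\begin{Definition}
Let $\Psi$ generate a tight wavelet frame. The components $\varphi_1,\dots,\varphi_n$ of
a vector $\Phi_0\in\cC^n$ are \emph{compactly supported scaling functions} for $\Psi$ if
$$
 \|f\|^2=\sum_{l,\alpha}|\bil f{T_\alpha\varphi_l}|^2
 +\sum_{j\ge0}\sum_{i,\alpha}|\bil f{U^jT_\alpha\psi_i}|^2
 \qquad\hbox{for all } f\in L_2(\R^d).
$$
Equivalently, the operator $K$ in \eqref{eq:K} equals $K_{\Phi_0}$.
\end{Definition}

\begin{Theorem}\label{th:scaling2}
Let $\Psi$, $\Phi$ and $S$ be as in Theorem \ref{th:main}(ii), with $[\Phi,\Phi]=I$. Then
$\Psi$ has compactly supported scaling functions if and only if $S$ is sos. In
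particular, for $d\le2$, every compactly supported tight wavelet frame has compactly
supported scaling functions. They belong to $C^k$ or $H^k$ whenever $\Psi$ does.
\end{Theorem}

\begin{proof}
By Theorem \ref{th:OEP}, $K=K_{\Phi,S}$. If $S=R^*R$, we take $\Phi_0=R\Phi$. Conversely,
let $K=K_{\Phi_0}$. The components of $\Phi_0$ are orthogonal to the kernel of $K$, so
they lie in the closure of its range. Therefore $\Phi_0=K_\Phi\Phi_0=R\Phi$, where
$R=[\Phi_0,\Phi]$ is a matrix over $A$. It follows that $S=[K\Phi,\Phi]=R^*R$. The
statement for $d\le2$ follows from Theorems \ref{th:main} and \ref{th:sos}(b). The
closure of the range of $K$ also lies in the closure of $\cN(\Psi)$, so the last claim
follows from Lemma \ref{lem:module}(b) and (d).
\end{proof}

The restriction on the dimension cannot be removed.

\begin{Theorem}\label{th:scaling3}
For every $d\ge3$ and $M=2I$, there is a tight wavelet frame with compactly supported,
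piecewise constant generators that has no compactly supported scaling functions.
\end{Theorem}

We need a function $S$ that is not sos, although the left-hand side of \eqref{eq:OEP} is.
The latter property will come from the next lemma. It is a matrix variant of the local
criteria in \cite[Section 4.2]{CPSS}, and its proof uses ideas from \cite{BSS}.

\begin{Lemma}\label{lem:localglobal}
Let $H\in A^{n\times n}$ be hermitian, and positive definite on $\T^d$ outside a finite
set $Z$. Suppose that at each $\zeta\in Z$ the matrix $H(\zeta)$ has rank $n-1$, and
$$
 \det H(\zeta+y)=c\,|y|^{2k}+O(|y|^{2k+1})
$$
with $c>0$ and $k\ge1$ depending on $\zeta$. Then $H$ is sos.
\end{Lemma}

\begin{proof}
For $\zeta\in\T^d$, let $A_\zeta$ be the local ring of $A$ at $\zeta$ and $\fm_\zeta$ its
maximal ideal. We first find matrices over $A_\zeta$ such that
$$
 H=\Gamma_\zeta^*Y_\zeta\Gamma_\zeta,\qquad Y_\zeta=Y_\zeta^*,\qquad
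 Y_\zeta(\zeta)\hbox{ positive definite}.
$$
For $\zeta\notin Z$, take $\Gamma_\zeta=I$. For $\zeta\in Z$, some principal submatrix
$C$ of order $n-1$ is positive definite at $\zeta$. Passing to the Schur complement, we
get $H=E^*\diag(h,C)E$ with $E\in GL_n(A_\zeta)$ and $h=\det H/\det C$. The real functions
$t_i=\sin(\omega_i-\zeta_i)$ generate $\fm_\zeta$, and $h$ is congruent to a positive
multiple of $(\sum t_i^2)^k$ modulo $\fm_\zeta^{2k+1}$. Hence $h=t^*Y't$, where
$t=(t^\beta)_{|\beta|=k}$ is a column, $Y'$ is hermitian and $Y'(\zeta)$ is diagonal and
positive. We take $\Gamma_\zeta=\diag(t,I)E$ and $Y_\zeta=\diag(Y',C)$. The rows of
$\Gamma_\zeta$ generate a module that contains $\fm_\zeta^kA_\zeta^n$.

Let $J\subseteq A^n$ consist of the rows that belong to this module for every
$\zeta\in Z$. Let $\Gamma\in A^{\ell\times n}$ be a matrix whose rows generate $J$. The
localization of $J$ at $\zeta\in Z$ is the row module of $\Gamma_\zeta$. At every other
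maximal ideal, $J$ and $A^n$ have the same localization. For $\zeta\in\T^d$ we can thus
write $\Gamma_\zeta=V\Gamma$ and $\Gamma=V'\Gamma_\zeta$ over $A_\zeta$. The matrix
$$
 \widetilde Y_\zeta=V^*Y_\zeta V+(I-V'V)^*(I-V'V)
$$
satisfies $H=\Gamma^*\widetilde Y_\zeta\Gamma$ and is positive definite at $\zeta$.

At a maximal ideal that is not a point of $\T^d$, the matrix $\Gamma$ has a left inverse
and $\Gamma^*$ has a right inverse. So $H$ belongs to the module
$\Gamma^*A^{\ell\times\ell}\Gamma$ locally at every maximal ideal, and therefore
globally. Taking hermitian parts, we get $H=\Gamma^*Y_0\Gamma$ with $Y_0$ hermitian over
$A$. For $\zeta\in\T^d$, let $a$ be a common denominator of the entries of
$\widetilde Y_\zeta$ with $a(\zeta)=1$. Then $a^*a\widetilde Y_\zeta+(1-a^*a)Y_0$ is a
hermitian solution over $A$ of $H=\Gamma^*Y\Gamma$, and it is positive definite near
$\zeta$.

We combine finitely many of these solutions by a continuous partition of unity, and then
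approximate the partition uniformly by real trigonometric polynomials with sum one. This
gives a solution $Y$ over $A$ that is positive definite on all of $\T^d$. By Theorem
\ref{th:sos}(a), $Y$ is sos, and hence so is $H$.
\end{proof}

The following construction proves Theorem \ref{th:scaling3}. As in the counterexample of
\cite{CPSS}, the obstruction is the Motzkin form. Here we place it on a periodic orbit of
$\omega\mapsto2\omega$, where it cancels in the OEP identities.

\begin{Example}
Let $M=2I$, let $\phi=1_\Omega$ be the Haar function, and let
$p=\prod_i(1+z_i)/2$ be its mask. Put
$$
 x=\Bigl(\frac{2\pi}3,\frac{2\pi}3,\frac{2\pi}3,0,\dots,0\Bigr),\qquad
 Z=\{\omega\in\T^d:2\omega\in\{0,x,-x\}\}.
$$
In $\T^d$ we have $2x=-x$, and $Z$ is the disjoint union of $G$, $x+G$ and $-x+G$. The
cone of sums of squares of cubic forms is closed. So, for small $\varepsilon>0$, the
positive definite form
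$$
 F(y)=y_1^4y_2^2+y_1^2y_2^4+y_3^6-3y_1^2y_2^2y_3^2+\varepsilon|y|^6,\qquad y\in\R^d,
$$
is not a sum of squares of polynomials.

\smallskip\noindent$(a)$ \emph{The local model.} Near $\pm x$, the function
$$
 u(\omega)=\prod_{i\le3}\frac1{\sin^2(\omega_i/2)}\ \prod_{i>3}
 \frac{(\omega_i/2)^2}{\sin^2(\omega_i/2)}
$$
is smooth and positive, and $|p(\omega)|^2u(2\omega)=4^{-3}u(\omega)$. For
$\omega=\pm x+y$ with $y$ small, define $\theta(\omega)=u(\omega)\bigl(F(y)-|y|^8\bigr)$.
This is positive for $y\ne0$. Since $2\omega=\mp x+2y$ and $F(2y)=4^3F(y)$,
\begin{equation}\label{eq:local}
 \theta(\omega)-|p(\omega)|^2\theta(2\omega)=3u(\omega)|y|^8 .
\end{equation}

\noindent$(b)$ \emph{A smooth solution.} Define the transfer operator by
$(\cL f)(2\omega)=\sum_\sigma|p^\sigma(\omega)|^2f^\sigma(\omega)$. Then $\cL1=1$, and
$e(\omega)=\sum_i(1-\cos\omega_i)$ satisfies $\cL e=e/2$. Let $\chi\ge0$ be a smooth
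function that equals one near $\pm x$ and is supported in small balls around these
points, and put $w=\chi/\theta$. The function $w-\cL w$ is continuous outside $\pm x$ and
vanishes near $0$. By \eqref{eq:local}, it is positive in punctured neighborhoods of
$\pm x$. For a large constant $C$, the function $v=1+Ce+w$ therefore satisfies
\begin{equation}\label{eq:super}
 v-\cL v>0\quad\hbox{on }\T^d\setminus\{0,\pm x\},\qquad
 v-\cL v=Ce/2\quad\hbox{near }0 .
\end{equation}
Let $S_0=1/v$, with $S_0(\pm x)=0$. Near $\pm x$ we have
$S_0=\theta/(1+(1+Ce)\theta)=\theta+O(|y|^{12})$. Thus $S_0$ is smooth on $\T^d$, it is
positive outside $\pm x$, and $S_0(0)=1$.

For a real function $S$, let
$H(S)=\bigl(\delta_{\sigma,\tau}S^\sigma-S(2\cdot)p^{\sigma*}p^\tau\bigr)_{\sigma,\tau\in G}$.
Its determinant is the $G$-invariant function
\begin{equation}\label{eq:det}
 \det H(S)=\prod_\sigma S^\sigma-S(2\cdot)\sum_\sigma|p^\sigma|^2\prod_{\tau\ne\sigma}S^\tau .
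\end{equation}
Outside $Z$, this gives
$\det H(S_0)=\bigl(\prod_\sigma S_0^\sigma\bigr)S_0(2\cdot)\,(v-\cL v)(2\cdot)>0$. At the
points of $Z$, the matrix $H(S_0)$ is diagonal with exactly one zero on the diagonal. By
\eqref{eq:super}, the Taylor expansion of $\det H(S_0)$ at $0$ begins with a positive
multiple of $|y|^2$. By \eqref{eq:local} and \eqref{eq:det}, its expansion at $\pm x$
begins with a positive multiple of $|y|^8$.

\smallskip\noindent$(c)$ \emph{A polynomial solution.} Let $\delta>0$. By approximation
and Hermite interpolation, there is a real $S\in A$ with $\|S-S_0\|_{C^9}<\delta$ that has
the same derivatives as $S_0$ up to order $8$ at all points of $Z$. The set $Z$ is mapped
into itself by $G$ and by $\omega\mapsto2\omega$. Hence $S-S_0$ and
$\det H(S)-\det H(S_0)$ are bounded by a constant times $\delta\,{\rm dist}(\omega,Z)^9$.
For small $\delta$, it follows that $S>0$ outside $\pm x$ and $\det H(S)>0$ outside $Z$.
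Moreover, $S$ and $\det H(S)$ have the same leading Taylor terms on $Z$ as $S_0$ and
$\det H(S_0)$. Outside $Z$, the matrix $H(S)$ is a rank one perturbation of a positive
definite matrix and has positive determinant, so it is positive definite.

The matrix $X=\bigl(2^{-d/2}(z^\alpha)^\sigma\bigr)_{\alpha\in\{0,1\}^d,\,\sigma\in G}$ is
unitary, and the entries of $XH(S)X^*$ are $G$-invariant. So
$XH(S)X^*=\widetilde H(2\cdot)$ for a matrix $\widetilde H$ over $A$. Lemma
\ref{lem:localglobal} applies to $\widetilde H$ and the set $\{0,\pm x\}$, and gives
$\widetilde H=R^*R$. Put
$$
 q_j=2^{-d/2}\sum_{\alpha\in\{0,1\}^d}R_{j,\alpha}(2\cdot)\,z^\alpha .
$$
The rows of $R(2\cdot)X$ are $(q_j^\sigma)_\sigma$, so \eqref{eq:OEP} holds with $P=p$ and
$Q=(q_j)$. Since $S(0)=1$, Theorem \ref{th:OEP} yields a tight wavelet frame. Its
generators are finite linear combinations of the functions $\phi(2\cdot-\alpha)$.

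The homogeneous part of lowest degree of $S$ at $x$ is $u(x)F$, which is not a sum of
squares. So $S$ is not sos. By the first part of Theorem \ref{th:scaling2}, the frame has
no compactly supported scaling functions.
\end{Example}

\end{document}
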